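\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{rems}[teo]{Remarks}

\title[Repeated roots and lattices in LCK almost abelian groups]{Repeated roots and lattices in locally conformal K\"ahler almost abelian Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrada and Origlia proved that an almost abelian Lie group with a left invariant, non-K\"ahler, locally conformal K\"ahler structure can have a lattice only in dimension $4$. We give a short self-contained proof. Its arithmetic part consists of taking, twice, the greatest common divisor of an integer polynomial and its derivative. It uses no irreducibility argument, no Galois theory and no structure theory of lattices.
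\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the following theorem of Andrada and Origlia \cite[Theorems 3.3 and 3.7]{AO}: \emph{an almost abelian Lie group of dimension at least $6$ with a left invariant, non-K\"ahler, locally conformal K\"ahler structure has no lattice.}

A Hermitian structure with fundamental form $\omega$ is \emph{locally conformal K\"ahler} (LCK) when $d\omega=\theta\wedge\omega$ for a closed $1$-form $\theta$, its \emph{Lee form}. A Lie group is \emph{almost abelian} when its Lie algebra contains an abelian ideal of codimension one, and a \emph{lattice} is a discrete cocompact subgroup. Left invariant LCK structures descend to quotients by lattices. In dimension $4$, almost abelian groups produce in this way Inoue surfaces with the metrics of Tricerri \cite{T}, and the theorem says that this construction has no analogue in higher dimensions. See \cite{AO2} for a survey of LCK solvmanifolds, and \cite{MM} for recent work on special metrics in the almost abelian case.

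The proof in \cite{AO} has three steps. The LCK almost abelian Lie algebras are classified. Then Bock's criterion \cite{B}, which rests on Mostow's theorem on lattices and nilradicals \cite{Mo}, turns a lattice into a monic integer polynomial with constant term $\pm1$, all of whose roots but one lie on a circle of radius $r\neq 1$. Finally, such a polynomial is shown not to exist in odd degree at least $5$. This last step \cite[Lemma 3.5]{AO} is the main one. It combines irreducibility, an elimination between two coefficients, several auxiliary polynomials and a discussion of signs. Madani, Moroianu and Pilca \cite[Proposition 3]{MMP} use the same method and add a separate argument for even degree.

The shortest earlier route to the last step that we know is through Smyth's theorem that two distinct conjugates of a Pisot number with equal modulus are complex conjugates \cite{Sm}; see \cite{Bo,F,Z} for related results. There one reduces to $r<1$, proves irreducibility, and applies to a relation
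\begin{equation}\label{relation}
z_1\bar z_1=z_2\bar z_2
\end{equation}
between roots a Galois automorphism that carries $z_1$ to the exceptional root. In LCK geometry this argument appears in the work of Vuletescu \cite{Vu} and Deaconu and Vuletescu \cite{DV} on the manifolds of Oeljeklaus and Toma \cite{OT}.

We take the relation \eqref{relation} from these works, but we read it differently: it says that the polynomial whose roots are the pairwise products of the original roots has a \emph{repeated root}. Repeated roots are detected over $\Q$ by the Euclidean algorithm, and this gives the contradiction directly. The tools are standard, although we have not seen them used in this way for this problem. The reduction to $r<1$, the irreducibility, the Galois group and all case distinctions disappear. The other two steps become lighter as well. A commutator identity replaces the theorems of Bock and Mostow, and neither unimodularity nor the full classification of the Lie algebras is needed.

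The note is organized as follows. Section 2 fixes notation and obtains an integer polynomial from a lattice (Proposition \ref{lattice}). In Section 3 we find the shape of its roots (Proposition \ref{similarity}), prove the arithmetic statement (Lemma \ref{circle}) and deduce the theorem (Theorem \ref{main}). We end by recovering the four-dimensional examples of \cite{AO} (Theorem \ref{four}). No proof depends on any of the papers cited.

\section{Preliminaries}

\subsection{Left invariant LCK structures}

Let $G$ be a Lie group of dimension at least $4$, with Lie algebra $\g$. A left invariant Hermitian structure on $G$ amounts to an inner product $\la\cdot,\cdot\ra$ on $\g$ and an orthogonal map $J$ with $J^2=-I$ for which
\[ N_J(x,y)=[Jx,Jy]-[x,y]-J[Jx,y]-J[x,Jy] \]
vanishes. Its fundamental form is $\omega(x,y)=\la Jx,y\ra$. If the structure is LCK, then $\theta$ is determined by $\omega$, so it is left invariant too. The equation $d\omega=\theta\wedge\omega$ then reads
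\begin{equation}\label{lck}
-\omega([x,y],z)-\omega([y,z],x)-\omega([z,x],y)=\theta(x)\omega(y,z)+\theta(y)\omega(z,x)+\theta(z)\omega(x,y)
\end{equation}
for $x,y,z\in\g$. The structure is non-K\"ahler exactly when $\theta\neq0$.

\subsection{Almost abelian groups and integer polynomials}

Let $\uu$ be an abelian ideal of codimension one in $\g$. Choose any $f\in\g\setminus\uu$ and put $M=\ad_f|_{\uu}$. The simply connected group with Lie algebra $\g$ is
\[ G=\R\ltimes_\phi\uu,\qquad \phi(t)=e^{tM}. \]

By a \emph{unit polynomial} we mean a monic polynomial in $\Z[x]$ with constant term $\pm1$. The following weak form of Bock's criterion \cite{B} is all we need, and it has a direct proof.

\begin{prop}\label{lattice}
If $G=\R\ltimes_\phi\uu$ has a lattice, then for some $t\neq0$ the characteristic polynomial of $\phi(t)$ is a unit polynomial.
\end{prop}

\begin{proof}
Regard $\uu$ as a normal subgroup of $G$, written additively. It contains every group commutator $[g,h]=ghg^{-1}h^{-1}$. A lattice $\Gamma$ is not contained in $\uu$, so it has an element $\gamma=(t,v)$ with $t\neq0$. Conjugation by $\gamma$ acts on $\uu$ as $A=\phi(t)$, and maps the discrete subgroup $\Gamma\cap\uu$ onto itself. Hence, on the real span $V$ of $\Gamma\cap\uu$, the map $A$ is given by an integer matrix of determinant $\pm1$. It remains to see that $A$ induces the identity on $\uu/V$.

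By cocompactness there is a compact set $K\subset G$ such that for each $y\in\uu$ some $k\in K$ satisfies $yk\in\Gamma$. Then
\[ (Ay-y)+[\gamma,k]=[\gamma,yk]\in\Gamma\cap\uu\subset V. \]
Since $[\gamma,k]$ stays in a compact subset of $\uu$, the image of $(A-I)\uu$ in $\uu/V$ is a bounded linear subspace. It is therefore zero.
\end{proof}

\section{LCK almost abelian Lie groups and their lattices}

\subsection{The Lie algebras}

We need only one feature of the classification in \cite[Theorem 3.3]{AO}. The computation below is a shortened form of the one given there; its first paragraph goes back to \cite{LR}.

\begin{prop}\label{similarity}
Let $\g$ be a Lie algebra of dimension $2n+2\geq6$ with an abelian ideal $\uu$ of codimension one and a non-K\"ahler LCK structure. Choose $f\in J\uu\setminus\uu$. Then $M=\ad_f|_\uu$ preserves the $2n$-dimensional space $\aaa=\uu\cap J\uu$, and
\[ M|_\aaa=\lambda I+B \]
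with $\lambda\in\R\setminus\{0\}$ and $B$ skew-symmetric.
\end{prop}

\begin{proof}
As $\dim\uu$ is odd, $J\uu\neq\uu$. So $f$ exists and $\dim\aaa=2n$. For $x\in\aaa$ the vectors $Jf,x,Jx$ lie in $\uu$, and $N_J(f,x)=0$ reduces to $Mx=-JMJx$. Thus $M$ preserves $\aaa$ and commutes with $J$ on it.

Given $x\in\uu$, use $\dim\aaa>2$ to pick $y\in\aaa\setminus\{0\}$ with $\omega(x,y)=\omega(x,Jy)=0$. For the triple $(x,y,Jy)$, equation \eqref{lck} becomes $0=\theta(x)|y|^2$. Hence $\theta|_\uu=0$, and so $\theta(f)\neq0$. For the triple $(f,y,Jy)$, with $y\in\aaa$ arbitrary, it becomes
\[ -2\la My,y\ra=\theta(f)|y|^2. \]
This is the assertion, with $\lambda=-\theta(f)/2$.
\end{proof}

\subsection{Lattices in the corresponding groups}

\subsubsection{Dimension at least $6$}

The arithmetic part of the proof is the following observation, applied twice.

\begin{lema}\label{repeated}
Let $p$ be a unit polynomial and let $\rho\neq1$. If every repeated root of $p$ has modulus $\rho$, then $p$ has no repeated root.
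\end{lema}

\begin{proof}
The roots of the monic polynomial $h=\gcd(p,p')\in\Q[x]$ are the repeated roots of $p$, so $|h(0)|=\rho^{\deg h}$. By Gauss's lemma, $h$ and $p/h$ have integer coefficients, so $h(0)=\pm1$. Hence $\deg h=0$.
\end{proof}

\begin{lema}\label{circle}
Let $x_0,x_1,\dots,x_d$ be the roots of a unit polynomial $p$, listed with multiplicity. If $d\geq3$ and $|x_1|=\dots=|x_d|=r$, then $r=1$.
\end{lema}

\begin{proof}
Suppose $r\neq1$. Then $|x_0|=r^{-d}\neq r$. So every repeated root of $p$ has modulus $r$, and by Lemma \ref{repeated} the $x_i$ are distinct. Now consider
\[ q(x)=\prod_{0\leq i\leq j\leq d}(x-x_ix_j). \]
This is a unit polynomial: its coefficients are symmetric integer polynomials in the $x_i$, and $q(0)=\pm(x_0\cdots x_d)^{d+2}$. Its roots $x_0^2,x_0x_1,\dots,x_0x_d$ are distinct and have modulus different from $r^2$, while all its other roots have modulus $r^2$. By Lemma \ref{repeated} again, $q$ has no repeated root.

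But complex conjugation permutes $x_1,\dots,x_d$, with at least two orbits because $d\geq3$. Each orbit $\{x_i,\bar x_i\}$ contributes a factor $x-x_i\bar x_i=x-r^2$ to $q$. So $r^2$ is a repeated root of $q$, a contradiction.
\end{proof}

\begin{teo}\label{main}
Let $G$ be a connected almost abelian Lie group of dimension at least $6$ with a left invariant non-K\"ahler LCK structure. Then $G$ has no lattice.
\end{teo}

\begin{proof}
The preimage of a lattice in the universal cover is a lattice, so we may take $G=\R\ltimes_\phi\uu$, with $\dim\uu=2n+1$ and $M$ as in Proposition \ref{similarity}. On the hyperplane $\aaa$ we have $\phi(t)=e^{\lambda t}e^{tB}$, with $e^{tB}$ orthogonal. Thus, for every $t\neq0$, at least $2n\geq4$ of the $2n+1$ eigenvalues of $\phi(t)$ have modulus $e^{\lambda t}\neq1$. By Lemma \ref{circle}, the characteristic polynomial of $\phi(t)$ is not a unit polynomial. By Proposition \ref{lattice}, $G$ has no lattice.
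\end{proof}

\begin{rems}
(i) In \cite[Theorem 3.7]{AO} the result is stated for the groups with $M=(\mu)\oplus\left(-\frac{\mu}{2n}I+B\right)$, where $\mu\neq0$, $n\geq2$ and $B\in\mathfrak u(n)$. The proof above applies to them word for word, with $\lambda=-\frac{\mu}{2n}$.

\smallskip\noindent
(ii) Lemma \ref{circle} does not depend on the parity of $d$, so it also gives \cite[Proposition 3]{MMP}.
\end{rems}

\subsubsection{Dimension $4$}

For $b\in\R$, let $G_b=\R\ltimes_\phi\R^3$ be the group defined by
\[ M=\ad_{f_1}|_{\R^3}=\begin{pmatrix}1&0&0\\0&-\frac12&-b\\0&b&-\frac12\end{pmatrix} \]
in a basis $f_2,u,v$ of $\R^3$. Declare $f_1,f_2,u,v$ orthonormal, and set $Jf_1=f_2$, $Ju=v$. Since $M$ commutes with $J$ on the span of $u,v$, we have $N_J=0$. In the dual basis, $\omega=f^1\wedge f^2+u^*\wedge v^*$ satisfies $d\omega=f^1\wedge\omega$, and $df^1=0$. So $G_b$ has a left invariant non-K\"ahler LCK structure. The next result, which is \cite[Theorem 3.9]{AO}, shows that the bound on the dimension in Theorem \ref{main} is sharp.

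\begin{teo}\label{four}
The group $G_b$ has a lattice if and only if there is an integer polynomial $x^3-mx^2+lx-1$, with a real root $c\neq1$ and a non-real root $\alpha$, such that $b=\arg\alpha/\log c$ for some determination of the argument. These values of $b$ form a non-empty countable set.
\end{teo}

\begin{proof}
The eigenvalues of $\phi(t)$ are $e^t$ and $e^{-t/2\pm ibt}$, with product $1$. If $G_b$ has a lattice, they are the roots of a unit polynomial for some $t\neq0$, by Proposition \ref{lattice}. They are distinct by Lemma \ref{repeated}, so we can take $c=e^t$ and $\alpha=e^{-t/2+ibt}$.

Conversely, given such a polynomial, $c|\alpha|^2=1$, so $c>0$. For $t=\log c$ the matrix $\phi(t)$ has the distinct eigenvalues $c,\alpha,\bar\alpha$. It is therefore conjugate over $\R$ to the companion matrix of the polynomial, which lies in $SL(3,\Z)$. So $\phi(t)\Lambda=\Lambda$ for some lattice $\Lambda\subset\R^3$, and $t\Z\ltimes\Lambda$ is a lattice in $G_b$. There are countably many such polynomials, and $x^3-x-1$ is one of them.
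\end{proof}

\begin{rem}
Theorem \ref{main} fails for locally conformal symplectic structures, that is, when $\omega$ is only assumed non-degenerate. Up to scaling, the examples of \cite[Section 4]{AO} are the following. For $n\geq1$, let $\uu$ have basis $e_{-n},\dots,e_n$, with $[f_1,e_j]=je_j$. Then $de^j=-jf^1\wedge e^j$, so the non-degenerate form
\[ \omega=f^1\wedge e^n+\sum_{j=0}^{n-1}e^j\wedge e^{-j-1} \]
satisfies $d\omega=f^1\wedge\omega$. If $2\cosh t=3$, then $\phi(t)$ is conjugate to $\operatorname{diag}(1,C,\dots,C^n)\in SL(2n+1,\Z)$, where $C=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. As above, this gives a lattice, now in every even dimension $2n+2\geq4$.
\end{rem}

\end{document}
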